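\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb}
\usepackage[margin=2.5cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\ri}{\mathrm{i}}
\newcommand{\re}{\mathrm{e}}
\newcommand{\rd}{\,\mathrm{d}}
\newcommand{\Dirac}{\mathcal{D}}
\newcommand{\balpha}{\boldsymbol{\alpha}}
\newcommand{\nrm}[2]{\|#1\|_{L^{#2}}}
\newcommand{\sprod}[2]{\langle #1, #2 \rangle_{\C^N}}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sign}{sign}

\begin{document}

\title[A short proof for the Keller problem with Lorentz scalar potentials]{A short proof of the existence of optimal Lorentz scalar potentials in the Keller problem for Dirac operators}
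\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gontier and Van Den Bosch proved that the distance from $0$ to the spectrum of $\Dirac_m - V\beta$ attains its minimum on every ball of $L^p(\R^d)$, $p>d$, and that the optimizers yield solitary waves of the Soler model. We give a short and self-contained proof of their full theorem. It uses neither Sobolev embeddings, nor uniform regularity estimates, nor a virial identity. The main observation is that the eigenspinors in the gap are exactly the nonzero bounded solutions of the eigenvalue equation. They can therefore be normalized in $L^\infty$, and compactness reduces to pointwise convergence.
\end{abstract}

\maketitle

\section{Introduction and main result}

Keller~\cite{Kel61} asked how low the first eigenvalue of $-\Delta - V$ can be when the $L^p$ norm of $V$ is given. The answer is expressed through the ground state of a nonlinear Schr\"odinger equation, see also~\cite{LT76}. For the Dirac operator, the corresponding question concerns the eigenvalues in the gap $(-m,m)$. Electrostatic potentials were treated by Dolbeault, Gontier, Pizzichillo and Van Den Bosch~\cite{DGPV}, and Lorentz scalar potentials by Gontier and Van Den Bosch~\cite{GV26}. This note deals with the second case.

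We fix $d \ge 1$, $d<p<\infty$ and $m>0$. For $V \in L^p(\R^d,\R)$, we set
\[
    H_V := \Dirac_m - V\beta = -\ri\balpha\cdot\nabla + (m-V)\beta
    \qquad\text{and}\qquad
    \lambda_1(V) := \dist\big(0,\sigma(H_V)\big)
\]
(see Section~\ref{sec:operator} for the definitions). The Keller problem is
\[
    \boxed{\Lambda(\alpha) := \inf\big\{\lambda_1(V) \ : \ V\in L^p(\R^d,\R),\ \nrm{V}{p}\le\alpha\big\},}
\]
and a potential which attains this infimum is called \emph{optimal}. The \emph{critical mass} is $\alpha_* := \inf\{\alpha>0 : \Lambda(\alpha)=0\}$, with $\inf\emptyset=+\infty$. We give a new proof of the existence theorem of~\cite{GV26}.

\begin{theorem}[Existence of optimal potentials, \cite{GV26}]\label{thm:main}
    Let $d\ge1$ and $d<p<\infty$.
    \begin{enumerate}
        \item The function $\Lambda$ is continuous and nonincreasing on $(0,\infty)$, and it is positive and strictly decreasing on $(0,\alpha_*)$. It tends to $m$ as $\alpha\to0$, and to $0$ as $\alpha\to\alpha_*$.
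        \item An optimal potential $V$ exists for every $\alpha>0$. It can be chosen so that $\Lambda(\alpha)$ is an eigenvalue of $H_V$.
        \item If $0<\alpha<\alpha_*$, every optimal potential $V$ is bounded and has norm $\nrm{V}{p}=\alpha$. For every normalized eigenspinor $\psi$ with $H_V\psi=\Lambda(\alpha)\psi$, there is $\mu>0$ such that
        \[
            \mu\,|V|^{p-2}V=\sprod{\psi}{\beta\psi}.
        \]
    \end{enumerate}
\end{theorem}

In (3), the spinor $\phi:=\mu^{-1/2}\psi$ satisfies
\[
    \Dirac_m\phi-f\big(\sprod{\phi}{\beta\phi}\big)\beta\phi=\Lambda(\alpha)\phi,
    \qquad f(s):=\sign(s)\,|s|^{\frac1{p-1}}.
\]
So the theorem produces a solitary wave of the Soler model~\cite{Sol70} at each frequency in $(0,m)$. Earlier constructions of such waves use shooting~\cite{CV86} or linking~\cite{ES95}. The article~\cite{GV26} also contains results on zero modes, which are a separate matter and are not discussed here.

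\medskip

Let us compare our proof with that of~\cite{GV26}, the only other one we know. There, the eigenspinors of a minimizing sequence are normalized in $L^2$. The main work is to bound them uniformly in $W^{1,p}$, and to show that a fixed amount of their mass stays in some unit ball. This requires Mikhlin's multiplier theorem, a bootstrap on Sobolev exponents, a separate Gr\"onwall argument for $p\le2$, and Morrey's inequality. The limit $\alpha\to0$ comes from a Schatten norm bound on the Birman--Schwinger operator. Finally, a virial identity is needed to exclude $\sprod{\psi}{\beta\psi}\equiv0$. We remove all these steps, by means of two observations.

The first one is that \emph{the limit of the eigenspinors only needs to be bounded}, because bounded solutions are automatically square integrable (Lemma~\ref{lem:bounded}). We may thus normalize in $L^\infty$ and center at a point where $|\psi_n|\ge\frac12$. The upper and lower bounds now hold by construction. Since the free Green function belongs to the dual space of $L^p$, weak convergence in $L^p$ gives convergence of $\psi_n$ at every point, and the limit cannot vanish. The same argument gives the limit $\alpha\to0$.

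The second one is that \emph{the dilation which proves the continuity of $\Lambda$ also excludes $\sprod{\psi}{\beta\psi}\equiv0$}. It acts as a change of the mass $m$, and one derivative gives $m\int\sprod{\psi}{\beta\psi}\ge\Lambda(\alpha)$. Part (3) is then the equality case of H\"older's inequality. No step depends on the values of $d$ and $p>d$.

\medskip

We keep several ideas from~\cite{GV26}: the use of formula~\eqref{eq:lambda1}, the test potentials and the dilation of Section~\ref{sec:Keller}, the plan of passing to the limit in the eigenvalue equation after translations, and the way strict monotonicity follows from (3). The splitting used in Lemma~\ref{lem:bounded} is a classical device, in the spirit of Brezis and Kato~\cite{BK79} and of the regularity lifting of Chen and Li~\cite{CL10}. Frank and Loss~\cite[Theorem~2.1]{FL22} use a close argument for magnetic zero modes. Bounded solutions obtained from translated sequences are familiar in the theory of limit operators~\cite{CWL11}. For the link between extremal potentials and nonlinear equations in the Schr\"odinger case, see~\cite{AH87}.

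\section{The Dirac operator and its eigenspinors}\label{sec:operator}

\subsection{Definition and first properties}
Let $N:=2^{\lfloor(d+1)/2\rfloor}$, and let $\alpha_1,\dots,\alpha_d,\beta$ be Hermitian $N\times N$ matrices which anticommute pairwise and square to the identity. With $\balpha:=(\alpha_1,\dots,\alpha_d)$, the operator $\Dirac_M:=-\ri\balpha\cdot\nabla+M\beta$ satisfies $\Dirac_M^2=-\Delta+M^2$ for every $M\in\R$. Potentials are always real-valued, and $r'$ is the exponent conjugate to $r$. As in~\cite{GV26}, the operator $H_V$ acts in the sense of distributions, on the domain
\[
    \Dom(H_V):=\big\{\psi\in L^2(\R^d,\C^N) \ : \ |V|^{1/2}\psi\in L^2,\ (\Dirac_m-V\beta)\psi\in L^2\big\}.
\]
Adding a bounded function to $V$ does not change this domain.

\begin{proposition}[Self-adjointness]\label{prop:sa}
    For $V\in L^p$, the operator $H_V$ is self-adjoint, and every point of $\sigma(H_V)\cap(-m,m)$ is an eigenvalue.
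\end{proposition}

This standard fact (see~\cite{Nen76} and~\cite[Section~2]{DGPV}) is also the starting point of~\cite{GV26}. To be self-contained, we prove it in Appendix~\ref{sec:appendix}. By the spectral theorem,
\begin{equation}\label{eq:lambda1}
    \lambda_1(V)=\inf\big\{\nrm{H_V\psi}{2} \ : \ \psi\in\Dom(H_V),\ \nrm{\psi}{2}=1\big\}.
\end{equation}

\begin{remark}\label{rem:sign}
    If $\lambda_1(V)<m$, then at least one of $\pm\lambda_1(V)$ is an eigenvalue of $H_V$. As noted in~\cite{GV26}, a reflection exchanges the two signs. Indeed, if $(Pu)(x):=u(-x_1,x_2,\dots,x_d)$, the unitary operator $\alpha_1P$ conjugates $H_V$ to $-H_{PV}$.
\end{remark}

\subsection{The Green function}
The role of the assumption $p>d$ is the following.

\begin{lemma}[Green function]\label{lem:Green}
    Let $z\in(-m,m)\cup\{\pm\ri\}$. There is a matrix-valued function $G_z\in L^1\cap L^{p'}$ such that, if $\psi$ is a tempered distribution and $f\in L^1+L^\infty$, then
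    \[
        (\Dirac_m-z)\psi=f \quad\Longleftrightarrow\quad \psi=G_z*f.
    \]
\end{lemma}

\begin{proof}
    We have $(\Dirac_m-z)(\Dirac_m+z)=-\Delta+\kappa$ with $\kappa:=m^2-z^2>0$. Hence $\Dirac_m-z$ is invertible on tempered distributions, with inverse $(\Dirac_m+z)(-\Delta+\kappa)^{-1}$. In terms of the heat kernel $h_t(x):=(4\pi t)^{-d/2}\re^{-|x|^2/4t}$, this inverse is the convolution with
    \begin{equation}\label{eq:Green}
        G_z:=\int_0^\infty\re^{-\kappa t}\big(-\ri\balpha\cdot\nabla h_t+(m\beta+z)h_t\big)\rd t.
    \end{equation}
    By scaling, the $L^r$ norm of the integrand is at most $C\re^{-\kappa t}(t^{-1/2}+1)\,t^{-\frac d2(1-\frac1r)}$. For $1\le r\le p'$, this is integrable on $(0,\infty)$, because $\frac d2(1-\frac1r)\le\frac d{2p}<\frac12$.
\end{proof}

For $V\in L^p$, we set $A_zu:=G_z*(V\beta u)$. The inequalities of H\"older and Young give
\[
    \nrm{G*(V\beta u)}{r}\le\nrm{G}{p'}\nrm{V}{p}\nrm{u}{r}
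    \qquad\text{for all } G\in L^{p'} \text{ and } p'\le r\le\infty.
\]
We approximate $G_z$ in $L^{p'}$ and $V$ in $L^p$ by continuous compactly supported functions $\widetilde G$ and $\widetilde V$. If the approximation is good enough, this bilinear estimate shows that
\begin{equation}\label{eq:split}
    A_zu=\widetilde G*(\widetilde V\beta u)+Su,
    \qquad\text{where}\qquad
    \|S\|_{L^r\to L^r}\le\tfrac12 \quad\text{for all } p'\le r\le\infty.
\end{equation}

\subsection{Eigenspinors and bounded solutions}
We set $q:=2p'$, so that $\frac1q=\frac12-\frac1{2p}$ and $\frac1{q'}=\frac12+\frac1{2p}$. By H\"older's inequality,
\begin{equation}\label{eq:Holder}
    u\in L^q \quad\Longrightarrow\quad |V|^{1/2}u\in L^2 \quad\Longrightarrow\quad Vu\in L^{q'}.
\end{equation}

\begin{lemma}[Bounded solutions]\label{lem:bounded}
    Let $V\in L^p$ and $\lambda\in(-m,m)$. Then
    \[
        \operatorname{Ker}(H_V-\lambda)=\big\{\psi\in L^\infty \ : \ \psi=G_\lambda*(V\beta\psi)\big\}.
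    \]
\end{lemma}

\begin{proof}
    We claim that if $\psi=A_\lambda\psi$ and $\psi\in L^r$ for some $r\in[p',\infty]$, then $\psi\in L^1\cap L^\infty$. By~\eqref{eq:split}, the function $g:=(1-S)\psi=\widetilde G*(\widetilde V\beta\psi)$ is bounded and compactly supported. We have $\psi=\sum_{k\ge0}S^kg$ in $L^r$, and this series also converges in $L^{p'}$ and in $L^\infty$. So $\psi\in L^{p'}\cap L^\infty$. Then $V\psi\in L^1$, and $\psi=G_\lambda*(V\beta\psi)\in L^1$, as claimed.

    A bounded solution of $\psi=A_\lambda\psi$ is therefore in $L^2\cap L^q$, hence in $\operatorname{Ker}(H_V-\lambda)$ by~\eqref{eq:Holder} and Lemma~\ref{lem:Green}. Conversely, if $\psi\in\operatorname{Ker}(H_V-\lambda)$, then $V\psi\in L^{q'}$, so that $\psi=G_\lambda*(V\beta\psi)\in L^{p'}*L^{q'}\subset L^q$. The claim with $r=q$ shows that $\psi$ is bounded.
\end{proof}

\section{First properties of the Keller problem}\label{sec:Keller}

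The function $\Lambda$ is nonincreasing by definition. We record two comparison arguments.

\begin{lemma}[Upper bound]\label{lem:upper}
    We have $\Lambda(\alpha)<m$ for all $\alpha>0$, and $\Lambda(\alpha)\to0$ as $\alpha\to\infty$.
\end{lemma}

\begin{proof}
    Let $V$ be equal to $h:=\alpha R^{-d/p}$ on the cube $(0,R)^d$ and to $0$ elsewhere, so that $\nrm{V}{p}=\alpha$. On spinors supported in this cube, $H_V$ acts as $\Dirac_{m-h}$. We fix a normalized $\chi\in C_c^\infty((0,1)^d,\C^N)$, insert $R^{-d/2}\chi(\cdot/R)$ in~\eqref{eq:lambda1}, and get
    \[
        \Lambda(\alpha)^2\le\big(m-\alpha R^{-d/p}\big)^2+R^{-2}\nrm{\nabla\chi}{2}^2.
    \]
    Since $d/p<2$, this is less than $m^2$ for large $R$. The choice $R=(\alpha/m)^{p/d}$ gives the limit.
\end{proof}

\begin{lemma}[Dilation]\label{lem:dilation}
    If $\nrm{V}{p}\le\alpha$ and $\psi\in\Dom(H_V)$ is normalized in $L^2$, then
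    \begin{equation}\label{eq:dilation}
        \Lambda(\alpha)\le\Lambda(s^{1-d/p}\alpha)\le\nrm{sH_V\psi+(1-s)m\beta\psi}{2}
        \qquad\text{for all } 0<s\le1.
    \end{equation}
    In particular, $\Lambda$ is continuous on $(0,\infty)$.
\end{lemma}

\begin{proof}
    The potential $V_s:=sV(s\,\cdot)$ has norm at most $s^{1-d/p}\alpha\le\alpha$. The unitary operator $U_s\psi:=s^{d/2}\psi(s\,\cdot)$ satisfies $U_s^*H_{V_s}U_s=sH_V+(1-s)m\beta$. So~\eqref{eq:dilation} follows from~\eqref{eq:lambda1}. The right-hand side of~\eqref{eq:dilation} is at most $\nrm{H_V\psi}{2}+(1-s)m$. Taking the infimum over $V$ and $\psi$, we find
    \[
        0\le\Lambda(a)-\Lambda(\alpha)\le m\Big(1-(a/\alpha)^{\frac p{p-d}}\Big)
        \qquad\text{for all } 0<a\le\alpha. \qedhere
    \]
\end{proof}

\section{Existence of optimal potentials}

\subsection{Compactness}

\begin{lemma}[Compactness]\label{lem:compact}
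    Let $(V_n)$ be a bounded sequence in $L^p$ with $\lambda_1(V_n)\to\lambda<m$. Then $\lambda$ is an eigenvalue of $H_V$ for some $V$ with $\nrm{V}{p}\le\limsup_n\nrm{V_n}{p}$.
\end{lemma}

\begin{proof}
    By Remark~\ref{rem:sign}, we may assume that $\ell_n:=\lambda_1(V_n)<m$ is an eigenvalue of $H_{V_n}$. A corresponding eigenspinor $\psi_n$ is bounded by Lemma~\ref{lem:bounded}, and Lemma~\ref{lem:Green} gives
    \begin{equation}\label{eq:psin}
        \psi_n(x)=\int_{\R^d}G_\lambda(x-y)\,\beta\,V_n(y)\psi_n(y)\rd y+(\ell_n-\lambda)\,(G_\lambda*\psi_n)(x).
    \end{equation}
    Both terms on the right are convolutions of functions with conjugate exponents, hence are continuous. So $\psi_n$ has a continuous representative, for which~\eqref{eq:psin} holds at every point. Multiplying $\psi_n$ by a constant and translating the pair $(V_n,\psi_n)$, we arrange that
    \[
        \nrm{\psi_n}{\infty}=1 \qquad\text{and}\qquad |\psi_n(0)|\ge\tfrac12.
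    \]
    Along a subsequence, $V_n\rightharpoonup V$ and $V_n\psi_n\rightharpoonup F$ weakly in $L^p$, and $V$ obeys the stated bound. In~\eqref{eq:psin}, we have $G_\lambda(x-\cdot)\in L^{p'}$, and the last term is bounded by $|\ell_n-\lambda|\nrm{G_\lambda}{1}$. Therefore
    \[
        \psi_n(x)\longrightarrow\psi(x):=\big(G_\lambda*(\beta F)\big)(x)\qquad\text{for every } x\in\R^d.
    \]
    The function $\psi$ is continuous, with $|\psi|\le1$ and $|\psi(0)|\ge\frac12$, so it is a nonzero element of $L^\infty$.

    It remains to identify $F$. For $\chi\in L^{p'}$, dominated convergence gives $\sprod{\chi}{\psi_n}\to\sprod{\chi}{\psi}$ strongly in $L^{p'}$, hence $\int V_n\sprod{\chi}{\psi_n}\to\int V\sprod{\chi}{\psi}$. Thus $F=V\psi$, and $\psi=G_\lambda*(V\beta\psi)$. By Lemma~\ref{lem:bounded}, $\psi$ is an eigenspinor of $H_V$ with eigenvalue $\lambda$.
\end{proof}

\subsection{The Euler--Lagrange equation}
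We treat the eigenvalues $\pm\Lambda(\alpha)$ together, so that no symmetry of the spectrum is needed.

\begin{proposition}[Euler--Lagrange equation]\label{prop:EL}
    Assume that $\Lambda(\alpha)>0$. Let $V$ be an optimal potential, and let $H_V\psi=\lambda\psi$ with $|\lambda|=\Lambda(\alpha)$ and $\nrm{\psi}{2}=1$. Set $\rho:=\sign(\lambda)\sprod{\psi}{\beta\psi}$. Then $\nrm{V}{p}=\alpha$, and $\rho=\mu|V|^{p-2}V$ for some $\mu>0$. Moreover, $V$ is bounded.
\end{proposition}

\begin{proof}
    By Lemma~\ref{lem:bounded}, we have $\rho\in L^1\cap L^\infty\subset L^{p'}$. For $\xi\in L^2$, differentiating the squared norm at $t=0$ shows that
    \begin{equation}\label{eq:segment}
        \nrm{(1-t)H_V\psi+t\xi}{2}\ge|\lambda| \ \text{ for all } t\in[0,1)
        \quad\Longrightarrow\quad
        \lambda\operatorname{Re}\langle\psi,\xi-\lambda\psi\rangle_{L^2}\ge0.
    \end{equation}
    We use this twice. First, by~\eqref{eq:dilation} with $s=1-t$, we may take $\xi=m\beta\psi$. This gives
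    \begin{equation}\label{eq:nonzero}
        m\int_{\R^d}\rho\ \ge\ |\lambda|>0, \qquad\text{hence}\qquad \rho\not\equiv0.
    \end{equation}
    Next, let $W$ be a potential with $\nrm{W}{p}\le\alpha$ and $W-V\in L^\infty$, and take $\xi=H_W\psi=\lambda\psi-(W-V)\beta\psi$. Then $(1-t)H_V\psi+t\xi=H_{(1-t)V+tW}\,\psi$. The hypothesis of~\eqref{eq:segment} holds by~\eqref{eq:lambda1} and the convexity of the ball, and we get $\int W\rho\le\int V\rho$. Such potentials $W$ are dense in the ball of radius $\alpha$, because $V+(L^p\cap L^\infty)$ is dense in $L^p$. Taking the supremum over $W$ yields
    \[
        \alpha\nrm{\rho}{p'}\le\int_{\R^d}V\rho\le\nrm{V}{p}\nrm{\rho}{p'}\le\alpha\nrm{\rho}{p'}.
    \]
    Since $\rho\not\equiv0$, we conclude that $\nrm{V}{p}=\alpha$ and that H\"older's inequality is an equality. This means that $\rho=\mu|V|^{p-2}V$ with $\mu=\alpha^{1-p}\nrm{\rho}{p'}>0$. As $\rho$ is bounded, so is $V$.
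\end{proof}

\begin{remark}
    In~\cite{GV26}, a strict form of~\eqref{eq:nonzero} is deduced at the end, from the virial identity and the Euler--Lagrange equation. Here it comes first. Both of our variations are bounded perturbations of a multiple of $H_V$, so we never need $\psi\in H^1$. This matters for $d=1$ and $p<2$, where $\Dom(H_V)$ need not be contained in $H^1$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
    Since $\Lambda(\alpha)<m$, Lemma~\ref{lem:compact} applies to a minimizing sequence. It gives $V$ with $\nrm{V}{p}\le\alpha$ for which $\Lambda(\alpha)$ is an eigenvalue of $H_V$. This $V$ is optimal, which proves~(2).

    If $0<\alpha<\alpha_*$, then $0<\Lambda(\alpha)<m$. For every optimal $V$, one of $\pm\Lambda(\alpha)$ is an eigenvalue of $H_V$, and Proposition~\ref{prop:EL} gives~(3).

    We turn to~(1). Continuity was proved in Lemma~\ref{lem:dilation}. Suppose that $\lambda:=\lim_{\alpha\to0}\Lambda(\alpha)$ is less than $m$. Lemma~\ref{lem:compact}, applied to optimal potentials for $\alpha=1/n$, shows that $\lambda$ is an eigenvalue of $H_0=\Dirac_m$. This contradicts Lemma~\ref{lem:Green}, so $\lambda=m$, and in particular $\alpha_*>0$. The limit at $\alpha_*$ follows from continuity if $\alpha_*<\infty$, and from Lemma~\ref{lem:upper} if $\alpha_*=\infty$. Positivity on $(0,\alpha_*)$ holds by definition of $\alpha_*$. Finally, if $\Lambda(a)=\Lambda(\alpha)$ with $0<a<\alpha<\alpha_*$, then an optimal potential for $a$ is also optimal for $\alpha$ and has norm less than $\alpha$. This is excluded by~(3).
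\end{proof}

\appendix

\section{Self-adjointness and spectrum in the gap}\label{sec:appendix}

\begin{proof}[Proof of Proposition~\ref{prop:sa}]
    Let $z\in(-m,m)\cup\{\pm\ri\}$. Since $G_z$ belongs to $L^1$, $L^{(2p)'}$ and $L^{p'}$, Young's inequality shows that convolution with $|G_z|$ maps $L^2+L^{q'}$ into $L^2\cap L^q$. Together with~\eqref{eq:Holder} and Lemma~\ref{lem:Green}, this gives, for $f\in L^2$,
    \[
        \psi\in\Dom(H_V) \text{ and } (H_V-z)\psi=f
        \quad\Longleftrightarrow\quad
        \psi\in L^q \text{ and } (1-A_z)\psi=G_z*f.
    \]
    The first term of~\eqref{eq:split} is a compact operator on $L^q$ by the Arzel\`a--Ascoli theorem, and the norm of $S$ can be made arbitrarily small. So $A_z$ is compact on $L^q$. By the Fredholm alternative,
    \begin{equation}\label{eq:Fredholm}
        \text{if } H_V-z:\Dom(H_V)\to L^2 \text{ is injective, then it is bijective.}
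    \end{equation}

    Let $\phi,\psi\in\Dom(H_V)$. Then $f:=\Dirac_m\phi$ and $g:=\Dirac_m\psi$ are in $L^2+L^{q'}$. By~\eqref{eq:Green}, we have $G_0(-x)^*=G_0(x)$, so Fubini's theorem gives
    \[
        \int\sprod{f}{\psi}=\int\sprod{f}{G_0*g}=\int\sprod{G_0*f}{g}=\int\sprod{\phi}{g}.
    \]
    Subtracting $\int V\sprod{\phi}{\beta\psi}$ shows that $H_V$ is symmetric. Hence $H_V\pm\ri$ are injective, and they are surjective by~\eqref{eq:Fredholm}. If $u\in L^2$ is orthogonal to $\Dom(H_V)$, we write $u=(H_V+\ri)\psi$ and find $0=|\operatorname{Im}\langle\psi,u\rangle_{L^2}|=\nrm{\psi}{2}^2$, so $u=0$. The domain is therefore dense, and $H_V$ is self-adjoint. Finally, by~\eqref{eq:Fredholm}, a point of $(-m,m)$ which is not an eigenvalue lies in the resolvent set.
\end{proof}

\end{document}
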